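\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\HH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Classification of Abstract Young Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimal abstract Young pairs are characterized by explicit equations for every Coxeter system and all Hecke parameters. The equations are solved, with no hypothesis on the coefficients, for the Weyl groups of types $A$, $B$, $D$, $E$, $F$ and for finite cells of simply laced Hecke algebras. The answer found for these groups fails for every other irreducible finite Coxeter group.
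\end{abstract}

\section{Introduction}

\subsection{Outline}

Fix a Coxeter system $(W,S)$ with $S$ finite, a field $F$ of characteristic zero, and parameters $q_s\in F^\times$ that agree on conjugate generators. The Hecke algebra $\HH$ has generators $T_s$ subject to the braid relations and to $(T_s-1)(T_s+q_s)=0$. We write $q=1$ for the case of the group algebra. Adin, Brenti and Roichman~\cite{ABR1} introduced the modules with a basis $\{C_w\mid w\in K\}$, $K\subseteq W$, in which
\begin{equation}\tag{$A$}
C_wT_s=a_s(w)\,C_w+b_s(w)\,C_{ws},\qquad b_s(w)=0\ \text{ if } ws\notin K .
\end{equation}
(We write modules on the right.) Such a module, together with its \emph{cell} $K$, is an \emph{abstract Young (AY) pair}. The pair is \emph{minimal} if $K\neq\emptyset$ and no nonempty proper subset of the basis spans a submodule. The model is Young's seminormal form.

The main theorem of~\cite{ABR1} (Theorems 7.4 and 7.5 there) says that for $q=1$ the numbers $1/a_s(w)$ are the values of a linear functional on roots. It has three hypotheses: $W$ is simply laced, no $a_s(w)$ vanishes, and the coefficients satisfy a further axiom $(B)$. The Hecke algebra version also has an integrality hypothesis. The purpose of this paper is to find the minimal AY pairs when these hypotheses are dropped.

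The closest later work is the sequel~\cite{ABR2}. It uses the linear functional to classify the AY representations of the symmetric group. It also realizes the irreducible representations of type $B$ as AY representations, and notes that in this type a linear functional does not suffice. Cherniavsky~\cite{Cv} constructed further families in types $B$ and $D$. Ram~\cite{Ram} classified the irreducible calibrated modules of affine Hecke algebras, and Kriloff and Ram~\cite{KR} treated graded Hecke algebras. Their modules restrict to AY representations, so the formulas called linear below are known. However, a calibrated module carries by definition a commutative algebra of diagonal operators, which $(A)$ does not provide. What is new here is the determination of \emph{all} solutions of $(A)$.

Section~\ref{s.prelim} fixes notation. Sections~\ref{s.roots} and~\ref{s.braid} treat arbitrary Coxeter systems. Induction from reflection subgroups is the subject of Section~\ref{s.ind}. The classification for Weyl groups is proved in Section~\ref{s.weyl}, except for type $F_4$, which occupies the Appendix. Section~\ref{s.hecke} deals with simply laced Hecke algebras, and Section~\ref{s.ex} with examples.

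\subsection{Main Results: Arbitrary Coxeter Systems}

\begin{thm}[see Proposition~\ref{p.norm} and Theorem~\ref{t.local}]\label{m.1}
For any $(W,S)$ and any parameters, a minimal AY pair is determined, up to rescaling its basis, by a convex set $K$ and a function $a$ on the roots $\pm w\al_s$ $(w\in K,\ s\in S)$. The functions that occur are the admissible ones (Definition~\ref{d.ay}) that satisfy one condition for each finite rank two coset meeting $K$. This is a Yang--Baxter equation if the coset lies in $K$, and a divisibility of two explicit polynomials otherwise.
\end{thm}

\subsection{Main Results: Explicit Forms}

Let $q=1$. Call $a$ \emph{linear} if $a(\al)=\kappa_\al/f(\al)$, where $f$ is a linear functional and $\kappa_\al\ne0$ depends only on the $W$-orbit of $\al$. If the roots form two orbits $\Phi_1,\Phi_2$, taken in either order, call $a$ \emph{split} if there are linear functionals $f,g$ with
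\[
a(\al)=\begin{cases}
1/f(\al),&\al\in\Phi_1,\\
1/g(\al),&\al\in\Phi_2,\ f(\al)=0,\\
0,&\al\in\Phi_2,\ f(\al)\neq0.
\end{cases}
\]
In both definitions the denominators must be nonzero on the domain of $a$. Call $a$ \emph{primitive} if the reflections in the roots with $a(\al)\ne0$ generate $W$.

\begin{thm}[see Proposition~\ref{p.ind}, Theorem~\ref{t.weyl} and Proposition~\ref{p.sharp}]\label{m.2}
Let $W$ be finite and $q=1$.
\begin{enumerate}
\item Every minimal AY pair is induced from a primitive pair for a unique reflection subgroup. The latter is a product of primitive pairs for the irreducible factors of the subgroup.
\item In types $A$, $B$, $D$, $E$, $F$, every primitive pair is linear or split. Explicit conditions on the boundary of $K$ decide which linear and split functions occur.
\item Over $\mathbb C$, every other irreducible $W$ has a primitive pair that is neither linear, nor split, nor a limit of linear functions.
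\end{enumerate}
\end{thm}

The irreducible factors of reflection subgroups in types $A,B,D,E,F$ are again of these types, so parts 1 and 2 list all minimal AY pairs for these groups. Non-parabolic subgroups are needed already in $D_4$, where they give cells that the construction of~\cite{ABR1} misses. For $q\neq1$ the answer is different.

\begin{thm}[see Theorem~\ref{t.hecke}]\label{m.3}
Let $W$ be simply laced, possibly infinite, with parameter $q\ne1$. After a left translation, every minimal AY pair with finite cell satisfies
\[
a(\al)=\frac{1-q}{1-\prod_s d_s^{\,n_s}}\qquad\Big(\al=\sum_s n_s\al_s>0\Big)
\]
for some scalars $d_s\in F$, possibly zero. Explicit conditions decide which scalars occur.
\end{thm}

As an application we prove Conjecture 10.8 of~\cite{ABR1}, which identifies descent representations with Kazhdan--Lusztig representations (Theorem~\ref{t.des}). In the cases not covered by Theorems~\ref{m.2}(2) and~\ref{m.3}, such as $H_3$, $H_4$ and Hecke algebras that are not simply laced, we obtain the equations of Theorem~\ref{m.1} but not a closed form for their solutions.

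\section{Preliminaries}\label{s.prelim}

Let $\Phi$ be the root system of $(W,S)$, with simple roots $\al_s$, and put $q_{w\al_s}=q_s$. A \emph{wall} is a pair of opposite roots, or the corresponding hyperplane. For Weyl groups we take $\Phi$ crystallographic, and a linear functional is an additive map from the root lattice to $F$.

Throughout, $K\subseteq W$ is nonempty and \emph{convex}: it contains every geodesic of the right Cayley graph between two of its elements. The roots in
\[
\Phi_K=\{\pm w\al_s\mid w\in K,\ s\in S\}
\]
are called \emph{visible}. The roots $\pm w\al_s$ are \emph{interior} if $ws\in K$, and \emph{boundary} roots otherwise. No root is both, and $K$ lies on one side of each boundary wall \cite[Lemma 5.3]{ABR1}.

A \emph{residue} of rank $r$ is a coset $R=wW_J$, $|J|=r$, that meets $K$. Its roots are those of $w\Phi_J$. Suppose that $J=\{s,t\}$ and $m=m(s,t)<\infty$, and put $k=|K\cap R|$. By convexity, $K\cap R$ is either the whole $2m$-cycle or a path with $k\le m$ vertices. Write
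\[
K\cap R=\{w_1,\dots,w_k\},\qquad w_{i+1}=w_is_i,\qquad \be_i=w_i\al_{s_i},\qquad T_i=T_{s_i},
\]
where $(s_i)_{i\in\mathbb Z}$ alternates between $s$ and $t$. Then $w_i\al_{s_{i-1}}=-\be_{i-1}$ and $\be_{i+m}=-\be_i$. If $k\le m$, then $\be_0$ and $\be_k$ are boundary roots.

When $W$ is finite we identify its elements with closed chambers. Their union over $K$ is a convex cone $|K|$. A root is visible when its hyperplane meets $|K|$ in codimension one, and interior when it meets the interior of $|K|$. A residue $R$ corresponds to a face of a chamber in $|K|$, and $K\cap R$ describes $|K|$ near a general point of that face. By convexity, a root of $R$ is therefore interior (or boundary) for $K$ if and only if it is so for $K\cap R$.

We need one classical fact, which goes back to Coxeter; see \cite[\S6.3]{Da}.

\begin{fac}\label{f.acute}
If all dihedral angles of a full-dimensional convex polyhedral cone in a Euclidean space are at most $\pi/2$, then the inward normals of its facets are linearly independent. If moreover these normals are roots of a finite reflection group and the angles are submultiples of $\pi$, then the cone is a chamber of the group generated by the reflections in its facets.
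\end{fac}

\section{Coefficients and Roots}\label{s.roots}

\begin{df}\label{d.ay}
A function $a:\Phi_K\to F$ is \emph{admissible} if $a(\al)+a(-\al)=1-q_\al$ for all $\al$, and $a(\al)\in\{1,-q_\al\}$ exactly when $\al$ is a boundary root. The operators
\begin{equation}\label{e.act}
C_wT_s=a(w\al_s)\,C_w+\big(1-a(w\al_s)\big)\,C_{ws}\qquad(C_v=0\text{ for }v\notin K)
\end{equation}
then satisfy the quadratic relations. If they also satisfy the braid relations, $a$ is an \emph{AY function} on $K$.
\end{df}

\begin{pro}\label{p.norm}
Formula~\eqref{e.act} gives a bijection between AY functions on convex sets and minimal AY pairs up to rescaling of the basis vectors.
\end{pro}

\begin{proof}
An AY function gives a minimal pair, since $K$ is connected and $a\ne1$ on interior roots. Rescaling does not change diagonal coefficients, so the map is injective.

Take a minimal AY pair. By \cite[Corollary 4.4]{ABR1}, $K$ is convex and $b_s(w)\ne0$ whenever $w,ws\in K$. Let $w,w'\in K$ and $x=w^{-1}w'$. The vector $C_wT_x$ involves only basis vectors within distance $\ell(x)$ of $w$. Its coefficient $\Pi(w,w')$ at $C_{w'}$ is the product of the $b$'s along any geodesic from $w$ to $w'$, and so is nonzero.

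Suppose that $w\al_s=w'\al_{s'}$. Then $sx=xs'$ has length $\ell(x)+1$, so $T_sT_x=T_xT_{s'}$. Apply both sides to $C_w$ and compare coefficients of $C_{w'}$. This gives $a_s(w)\Pi(w,w')=\Pi(w,w')a_{s'}(w')$, so $a(w\al_s):=a_s(w)$ is well defined.

For an interior root $\al=w\al_s$ the quadratic relation gives
\begin{equation}\label{e.quad}
a(\al)+a(-\al)=1-q_\al,\qquad b_s(w)b_s(ws)=(1-a(\al))(1-a(-\al))\ne0 .
\end{equation}
For a boundary root $\al=w\al_s$ it gives $a(\al)\in\{1,-q_\al\}$, and we define $a(-\al)$ by the first equation. Thus $a$ is admissible.

Fix $v\in K$ and multiply $C_w$ by $\Pi(v,w)/\prod(1-a(u\al_s))$, where the product runs over the steps $u\to us$ of a geodesic from $v$ to $w$. The set of roots in this product does not depend on the geodesic. Now~\eqref{e.act} holds for the steps leading away from $v$, and by~\eqref{e.quad} for the opposite steps.
\end{proof}

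In particular, Axiom $(B)$ of~\cite{ABR1}, which asks that both coefficients depend only on $w\al_s$, always holds after rescaling.

\section{The Braid Relations}\label{s.braid}

Consider a finite residue of rank two, and put $a_i=a(\be_i)$. For scalars $x_0,\dots,x_k$ write $\bar x_i=1-q_{s_i}-x_i$, and define $P(x_0,\dots,x_k)=p_k\in F[z]$ by
\[
p_{-1}=0,\qquad p_0=1,\qquad p_i=(z-\bar x_{i-1}-x_i)\,p_{i-1}-(1-x_{i-1})(1-\bar x_{i-1})\,p_{i-2}.
\]

\begin{thm}\label{t.local}
An admissible function is an AY function if and only if the following holds at every finite residue of rank two.
\begin{itemize}
\item[(a)] If $k\le m$, then $P(a_0,\dots,a_k)$ divides $P(a_0,0,\dots,0,\bar a_0)$, where there are $m-1$ zeros.
\item[(b)] If $k=2m$, then in $\HH$
\begin{equation}\label{e.yb}
(T_1-a_1)(T_2-a_2)\cdots(T_m-a_m)=(T_0-a_m)(T_1-a_{m-1})\cdots(T_{m-1}-a_1).
\end{equation}
\end{itemize}
\end{thm}

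Equation~\eqref{e.yb} is the Yang--Baxter equation of a root system, in the sense of Cherednik~\cite{Ch}. See also~\cite{LLT}, where it is used to construct bases of Hecke algebras.

\begin{proof}
Let $\mathcal A$ be the algebra generated by $T_0,T_1$ subject only to the quadratic relations. The alternating words form a basis of $\mathcal A$. The span $U$ of $C_{w_1},\dots,C_{w_k}$ is an $\mathcal A$-module generated by $C_{w_1}$. We must decide when it is killed by
\[
\Delta=T_1T_2\cdots T_m-T_0T_1\cdots T_{m-1}.
\]

(a) Here $U$ is a quotient of $M=\mathcal A/(T_0-\bar a_0)\mathcal A$, which has the basis $v_i=T_1\cdots T_{i-1}$, $i\ge1$. Put $N=T_0+T_1$. Since $v_1N^i$ equals $v_{i+1}$ plus earlier basis vectors, $M$ is free of rank one over $F[N]$. Hence each finite-dimensional quotient of $M$ is $M/Mp(N)$, where $p$ is the characteristic polynomial of $N$ on that quotient. On $U$ the matrix of $N$ is tridiagonal, with characteristic polynomial $P(a_0,\dots,a_k)$.

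The largest quotient of $M$ killed by $\Delta$ is the corresponding induced module of the dihedral Hecke algebra. It has the basis $v_1,\dots,v_m$, with $v_iT_i=v_{i+1}$ for $i<m$ and $v_mT_m=\bar a_0v_m$. Its characteristic polynomial is thus $P(a_0,0,\dots,0,\bar a_0)$. The map $M\to U$ factors through it exactly when the stated divisibility holds.

(b) Let $Y,Y'\in\mathcal A$ be the two sides of~\eqref{e.yb}. Going around the cycle in the two directions gives
\[
C_{w_1}Y=\prod_{i=1}^m(1-a_i)\;C_{w_{m+1}}=C_{w_1}Y'.
\]
If $\Delta$ kills $U$, then $U$ is a cyclic module of dimension $2m$ over the dihedral Hecke algebra. It is therefore free on $C_{w_1}$, and~\eqref{e.yb} follows.

Conversely, assume~\eqref{e.yb}. The element $Y-Y'-\Delta$ is a combination of alternating words of length less than $m$, and these remain independent in $\HH$. So $Y-Y'=\Delta$ in $\mathcal A$, and $C_{w_1}\Delta=0$. The quadratic relations give $T_i\Delta+\Delta T_{i+m}=(1-q_{s_i})\Delta$. Hence $\mathcal A\Delta=\Delta\mathcal A$, and $\Delta$ kills $U$.
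\end{proof}

\begin{rem}\label{r.count}
The anti-automorphism $T_i\mapsto T_{m-i}$ exchanges the two sides of~\eqref{e.yb}. It swaps the two alternating words of length $\ell$ if $\ell\equiv m\pmod 2$, and fixes them otherwise. So~\eqref{e.yb} consists of $\lfloor (m-1)/2\rfloor$ scalar equations: for $\ell=m-2,m-4,\ldots>0$, the two words of length $\ell$ have the same coefficient on the left side.
\end{rem}

\begin{cor}\label{c.small}
For $m=2$ there is no condition. For $m=3$ the condition is $\bar a_0=a_1$ if $k=1$, and
\begin{equation}\label{e.3}
a_1(a_0+a_2-1+q)=a_0a_2\qquad\text{if }k\ge2.
\end{equation}
For $m=4$ and $q=1$ there is no condition if $k=1$; the condition is $a_1(a_0+a_2)=0$ if $k=2$, and
\begin{equation}\label{e.4}
a_0a_1+a_1a_2+a_2a_3-a_3a_0=0\qquad\text{if }k\ge3.
\end{equation}
Equations~\eqref{e.3} and~\eqref{e.4} are unaffected by shifting or reversing the indices.
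\end{cor}

\begin{proof}
The cases $m=2,3$ are \cite[Lemmas 6.1 and 6.3]{ABR1}. Let $m=4$ and $q=1$. For $k=8$ use Remark~\ref{r.count} and $a_4=-a_0$.

For $k\le4$, the generator $C_{w_1}$ is an eigenvector of $s_0$, and hence a cyclic vector for $r=s_0s_1$. So $r^4=1$ if and only if the characteristic polynomial of $r$ divides $z^4-1$. Now $r$ is conjugate to its inverse, $\operatorname{tr}r=-\sum_{i=1}^ka_{i-1}a_i$, and $\det r=(-1)^ka_0a_k=\pm1$. For $k=1$ there is thus no condition, and for $k=2$ the condition is $\operatorname{tr}r=0$. For $k=3$ and $k=4$ the characteristic polynomial is $z^2-\theta z+1$ times $z-\det r$ and $z^2-1$, respectively. In both cases $-\theta$ is the left side of~\eqref{e.4}, and the condition is $\theta=0$.

The last assertion follows from $a_{i+m}=\bar a_i$.
\end{proof}

\section{Induction from Reflection Subgroups}\label{s.ind}

In this section and the next, $W$ is finite and $q=1$, so AY functions are odd. The \emph{support} of $a$ is the set of visible roots with $a(\al)\neq0$. It contains all boundary roots.

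Let $W'$ be a reflection subgroup with root system $\Phi'$. Take as its fundamental chamber the one containing the identity chamber of $W$, and let $X\subseteq W$ be the set of chambers inside it. Each element of $W$ is uniquely $ux$ with $u\in W'$ and $x\in X$. For convex $K'\subseteq W'$, the set $K=K'X$ has the same cone as $K'$. So $K$ is convex and $\Phi'_{K'}=\Phi'\cap\Phi_K$. The first part of the next result extends \cite[Theorem 9.3]{ABR1} from parabolic subgroups.

\begin{pro}\label{p.ind}
If $a'$ is an AY function on $K'$, then its extension by zero is an AY function on $K'X$, and affords the induced representation. Every AY function with support in $\Phi'$ arises in this way from a unique $(K',a')$.
\end{pro}

\begin{proof}
Let $x\in X$ and $s\in S$. Either $x\al_s\notin\Phi'$ and $xs\in X$, or $x\al_s$ is a simple root $\al_{s'}$ of $\Phi'$ and $xs=s'x$. In the induced module put $C_{ux}=C_u\otimes x$. Then $C_{ux}s$ is $C_{uxs}$ in the first case and $(C_us')\otimes x$ in the second. This is~\eqref{e.act} for the extension by zero.

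Conversely, let $a$ have support in $\Phi'$. The boundary roots lie in $\Phi'$, so $K=K'X$ with $K'=K\cap W'$. For $u\in K'$ and $x\in X$, a geodesic from $u$ to $ux$ crosses no wall of $\Phi'$, so $C_ux=C_{ux}$. Each simple root $\al_{s'}$ of $\Phi'$ equals $x\al_s$ for some $x\in X$ and $s\in S$, and then
\[
C_us'=C_{ux}\,s\,x^{-1}=a(u\al_{s'})\,C_u+\big(1-a(u\al_{s'})\big)\,C_{us'}.
\]
Hence $a$ restricts to an AY function on $K'$.
\end{proof}

Taking for $W'$ the group generated by the reflections in the support, we get a primitive $a'$. If $W'$ is a direct product, then $K'$ is a product of convex sets. By Theorem~\ref{t.local} and the case $m=2$ of Corollary~\ref{c.small}, an AY function on $K'$ is then a choice of an AY function on each factor. This proves Theorem~\ref{m.2}(1).

\section{Weyl Groups}\label{s.weyl}

\begin{thm}\label{t.weyl}
Let $W$ be irreducible of type $A$, $B$, $D$, $E$ or $F$.
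\begin{enumerate}
\item Every primitive AY function is linear or split.
\item A linear or split function on $\Phi_K$ is an AY function if and only if
\begin{itemize}
\item[(i)] $a(\al)=\pm1$ exactly when $\al$ is a boundary root;
\item[(ii)] $a_0+a_1=0$ at each residue with $m=3$, $k=1$;
\item[(iii)] $a_1(a_0+a_2)=0$ at each residue with $m=4$, $k=2$.
\end{itemize}
\end{enumerate}
\end{thm}

In a residue with $m=4$, denote the short roots by $\pm e_i,\pm e_j$. Equation~\eqref{e.4} becomes
\begin{equation}\label{e.B}
a(e_i+e_j)\big(a(e_i)+a(e_j)\big)=a(e_j-e_i)\big(a(e_i)-a(e_j)\big).
\end{equation}
If $a=1/f$ on the long roots of the residue, for a linear functional $f$, this is equivalent to
\begin{equation}\label{e.B2}
f(e_i)\,a(e_i)=f(e_j)\,a(e_j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.weyl}(2)]
A linear function satisfies~\eqref{e.3} because $\be_1=\be_0+\be_2$, and~\eqref{e.4} by~\eqref{e.B2}. A split function is the value at $\varepsilon=0$ of the linear function over $F(\varepsilon)$ with functional $f+\varepsilon g$, where $\kappa=1$ on $\Phi_1$ and $\kappa=\varepsilon$ on $\Phi_2$. So it satisfies these equations too. What remains of admissibility and of Corollary~\ref{c.small} is (i)--(iii).
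\end{proof}

\subsection{Cutting the Cell along the Support}

Let $a$ be an AY function. A residue with $m=4$ is \emph{mixed} if $k\ge2$ and it has support roots of both lengths.

\begin{lem}\label{l.rank2}
\begin{itemize}
\item[(a)] A residue with $m=3$ and $k\ge2$ has $0$, $1$ or $3$ support walls. In the last case $1/a$ is linear on its roots.
\item[(b)] A mixed residue is of one of two kinds.

\emph{Full:} it has four support walls, and for a unique $\la\in F^\times$ the function equal to $1/a$ on its long roots and $\la/a$ on its short roots is linear.

\emph{Thin:} it has three support walls, normal to $\be$, $\be'$ and $\be+\be'$, where $\be,\be'$ are orthogonal roots with $a(\be)+a(\be')=0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is immediate from~\eqref{e.3}. In (b), if $k=2$ then $a_0,a_1,a_2\ne0$, so $a_0+a_2=0$ and the residue is thin. If $k\ge3$, then~\eqref{e.4} excludes a support of just one long and one short wall. If exactly one value vanishes, say $a_3$, it gives $a_0+a_2=0$. If none vanishes, let $\la$ be the common value in~\eqref{e.B2}.
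\end{proof}

The \emph{slope} of a full residue is $\la$. The slope of a thin residue is $0$ if $\be,\be'$ are long, and $\infty$ if they are short. These notions depend only on the plane spanned by the roots of the residue.

The support walls cut $|K|$ into closed convex cones, called \emph{pieces}. The \emph{nodes} of a piece are the inward roots normal to its facets. Up to sign, the support is the set of all nodes. Any two pieces are connected by a sequence of pieces in which consecutive ones are \emph{adjacent}, that is, share a facet.

\begin{lem}\label{l.pieces}
\begin{itemize}
\item[(a)] Each piece $D$ is a chamber of a reflection subgroup $W_D$, with its nodes as simple roots.
\item[(b)] Let $D'$ be adjacent to $D$ across the node $\eta$. There is a bijection $\be\mapsto\be'$ between their remaining nodes such that $\be,\eta,\be'$ give consecutive support walls of a rank two residue. If none of these residues is thin, $D'$ is the mirror image of $D$.
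\item[(c)] Suppose that a function $h$ on the support agrees, in each rank two residue, with some linear functional, and that $h$ is odd. Then $h$ is the restriction of a single linear functional.
\item[(d)] If $a$ is primitive and no residue is thin, then $a$ vanishes nowhere.
\end{itemize}
\end{lem}

\begin{proof}
(a) A dihedral angle of $D$ is the angle between consecutive support walls of a rank two residue. By Lemma~\ref{l.rank2} it is neither $2\pi/3$ nor $3\pi/4$. Apply Fact~\ref{f.acute}.

(b) The remaining nodes of either piece correspond to the facets of $D\cap D'$. In each residue concerned, $\eta$ is interior, so $k\ge2$. Unless the residue is thin, its support consists of all its walls or of two orthogonal walls. In both cases $\be'$ is the reflection of $\be$ in $\eta$.

(c) By (a) and (b), the nodes of each piece form a basis of one and the same subspace. Let $f_D$ be the functional on it that agrees with $h$ on the nodes of $D$. By hypothesis $f_D(\be')=h(\be')$ for each $\be'$ in (b). So $f_D=f_{D'}$, and $f_D$ is independent of $D$.

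(d) By (b), $W_D$ is independent of $D$, and by primitivity it equals $W$. So the pieces are the chambers in $K$, and all their walls are support walls.
\end{proof}

In types $A$, $D$, $E$ no residue is thin. Theorem~\ref{t.weyl}(1) follows for these types from (d), and from (c) with $h=1/a$.

\subsection{Type $B$}

Use coordinates $v_1,\dots,v_n$ ($n\ge2$), with short roots $\pm e_i$ and long roots $\pm e_i\pm e_j$.

\begin{pro}\label{p.B}
A primitive AY function of type $B_n$ is linear or, after changing the signs of some $e_i$, has one of the following forms on the visible roots.
\begin{itemize}
\item[(I)] $a=1/f$ on the long roots. The functional $f$ vanishes on exactly one visible pair $\pm e_i$, and this is the only short support wall.
\item[(II)] $a(e_i-e_j)=1/g(e_i-e_j)$, $a(e_i+e_j)=0$ and $a(e_i)=c\neq0$. The cone $|K|$ either is invariant under translation along $e_1+\dots+e_n$, or lies in the positive orthant.
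\end{itemize}
\end{pro}

Form (I) is split with $\Phi_1$ long. Form (II) is split with $\Phi_1$ short and $f(e_i)=1/c$.

\begin{proof}
Cut $|K|$ along the long support walls only, obtaining \emph{coarse pieces}. These have no obtuse angle either. Indeed, an angle $2\pi/3$ is excluded as before. An angle $3\pi/4$ would lie between a short boundary root $\be_0$ and a long support root $\be_3$, with $a_1=0$ and $\be_2$ interior. But then~\eqref{e.4} gives $a_2=a_0=\pm1$, contrary to admissibility. So each coarse piece $D$ is a chamber of a reflection subgroup $W_D$. As in Lemma~\ref{l.pieces}(b), the nodes of adjacent coarse pieces correspond, with $\be'$ in the plane of $\be$ and the long root $\eta$. In particular, the span of the nodes is independent of $D$.

Link $i$ and $j$ if one of $\pm e_i\pm e_j$ is a node of $D$. The connected components of this graph are also independent of $D$. For if the plane of $\eta,\be$ has $m=2$, then $\be'=\be$; if $m=3$, then $\eta$ and $\be$ already link its three indices; and if $m=4$, then $\eta$ links its two indices. The long support roots are, up to sign, nodes of coarse pieces, and by primitivity their reflections permute the coordinate axes transitively. So the graph is connected. Thus $W_D$ contains a conjugate of the symmetric group $S_n$, and there are two cases.

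\smallskip\noindent
\emph{Case 1: the nodes span a hyperplane.} After sign changes, $W_D=S_n$ for all $D$. So $|K|$ is invariant under translation along $e_1+\dots+e_n$, and the long support consists of the visible roots $e_i-e_j$. Given such a root, translate a general point of its wall in $|K|$ until $v_i=v_j=0$. This gives a residue in which $e_i$ and $e_j$ are interior, and~\eqref{e.B} yields $a(e_i)=a(e_j)$. So $a(e_i)=c$ is constant, and $c\ne0$ by primitivity. The positive orthant is a residue of type $A_{n-1}$, and the theorem for type $A$ supplies $g$. This is form (II).

\smallskip\noindent
\emph{Case 2: the nodes span the whole space.} Each $W_D$ contains all long reflections, so all visible long roots are in the support. Let $O$ be an orthant containing chambers of $K$, viewed as a residue of type $A_{n-1}$. By the theorem for type $A$, the functionals equal to $1/a$ on the visible roots of this residue form an affine line $L_O\subseteq F^n$.

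By a \emph{side} of $O$ we mean a short wall of a chamber in $K\cap O$. Any two sides of $O$ lie in a common rank two residue with two chambers in $K\cap O$. To see this, let $O$ be the positive orthant. Then $K\cap O$ is the set of linear extensions of a partial order on the coordinates, the sides correspond to the minimal elements, and two minimal elements can be placed first in either order.

If $K$ lies in one orthant, take it to be the positive one. All its sides are boundary walls, and the condition for $k=2$ shows that $a(e_i)$ is the same for all of them. This is form (II).

Otherwise every orthant meeting $K$ has an interior side. Let $O,O'$ be neighbours across such a side, say across $v_1=0$ at the chamber $0\le v_1\le\dots\le v_n$ of $K$. Then $L_O$ and $L_{O'}$ meet in a single point, namely the functional equal to $1/a$ on the basis $e_2\pm e_1,e_3-e_2,\dots,e_n-e_{n-1}$. Suppose that $O$ has two interior sides $e_i,e_j$. Their common residue shows that $e_i+e_j$ is visible in both neighbouring orthants. So the two intersection points on $L_O$ have the same value at $e_i+e_j$, and hence coincide. By connectedness, one functional $f$ lies on all the lines $L_O$. Thus $a=1/f$ on all visible long roots.

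An interior side and any other side of $O$ lie in a residue with $k\ge3$. By~\eqref{e.B2} and connectedness, $f(e_i)a(e_i)$ has the same value $\la$ for all visible $e_i$. If $\la\ne0$, then $a$ is linear. If $\la=0$, then $f$ vanishes on the short support, which is nonempty by primitivity. Finally, if $f(e_i)=f(e_j)=0$ with $i\ne j$, the roots $e_i\pm e_j$ are not visible. Then $|K|$ lies in one quadrant of these two walls, so $e_i$ and $e_j$ are not both visible. This is form (I).
\end{proof}

The remaining type, $F_4$, is treated in the Appendix.

\section{Simply Laced Hecke Algebras}\label{s.hecke}

Let $W$ be simply laced, not necessarily finite, with all $q_s=q\ne1$. For $d\in F^S$ and a positive root $\al=\sum n_s\al_s$ put $d^\al=\prod d_s^{\,n_s}$, where $0^0=1$. A left translation replaces $(K,a)$ by $(v^{-1}K,\,a\circ v)$ and does not change the matrices.

\begin{thm}\label{t.hecke}
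\begin{enumerate}
\item Every AY function on a finite set $K$ has a left translate with $id\in K$ and $a(\al_s)\neq0$ for all $s\in S$.
\item Let $id\in K$, with $K$ finite or infinite. The AY functions on $K$ with all $a(\al_s)\ne0$ are exactly those given on positive visible roots by $a(\al)=(1-q)/(1-d^\al)$, where $d\in F^S$ satisfies:
\begin{itemize}
\item[(i)] $d^\al\notin\{1,q,q^{-1}\}$ for interior $\al>0$;
\item[(ii)] $d^\al\in\{q,q^{-1}\}$ for boundary $\al>0$;
\item[(iii)] $d^{w\al_s}=d^{w\al_t}$ whenever $m(s,t)=3$, $w\in K$ and $ws,wt\notin K$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
1. Start anywhere in $K$, and step from $w$ to $ws$ whenever $a(w\al_s)=0$. Such a root is interior, so the walk stays in $K$. Since $a(-w\al_s)=1-q\ne0$, no wall is crossed in both directions. So the walk never revisits a vertex, and it stops at some $v$ with $a(v\al_s)\ne0$ for all $s$.

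2. We use the substitution $\chi(\al)=1-(1-q)/a(\al)$ of \cite[\S8]{ABR1}. If $a_0,a_2\ne0$, then~\eqref{e.3} is equivalent to
\begin{equation}\label{e.mult}
a_1\neq0\quad\text{and}\quad\chi(\be_1)=\chi(\be_0)\chi(\be_2).
\end{equation}
Given $a$, put $d_s=\chi(\al_s)$. We show by induction on $\ell(w)$ that $a(\al)\ne0$ and $\chi(\al)=d^\al$ whenever $\al=w\al_s>0$ and $w\in K$. For $w\ne id$, choose $t$ with $\ell(wt)<\ell(w)$, and let $u$ be the shortest element of $w\langle s,t\rangle$. It lies in $K$ by convexity, so this residue has $k\ge2$, and the claim holds for $u\al_s$ and $u\al_t$. The root $\al$ is one of these two or their sum, and~\eqref{e.mult} completes the induction.

Conversely, a function of the stated form satisfies~\eqref{e.3}, by~\eqref{e.mult}. For such a function, (i) and (ii) say that it is defined and admissible, and (iii) is the condition for $m=3$, $k=1$.
\end{proof}

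For finite $W$, the space $F^S$ is an affine chart of the toric variety of Weyl chambers; compare~\cite{BB}.

\section{Examples}\label{s.ex}

\subsection{Descent Representations}

Let $W$ be finite and simply laced, and $F=\mathbb C(q^{1/2})$. Let $K_I$ be the set of elements with left descent set $I\subseteq S$. The \emph{descent representation} $V_I$ of \cite[\S10.1]{ABR1} has cell $K_I$ and $a(\al)=(1-q)/(1-q^{\operatorname{ht}\al})$ for $\al>0$.

Let $\{c_w\}$ be the Kazhdan--Lusztig basis~\cite{KL} in which $c_s$ is proportional to $1-T_s$. (Of the two bases, this is the one that gives the right answer for $I=\emptyset$.) The $c_w$ with $sw<w$ span the right ideal $c_s\HH$. The Kazhdan--Lusztig representation $E_I$ on $K_I$ is the span of the $c_w$ whose left descent set contains $I$, modulo those for which it contains $I$ strictly.

\begin{thm}[{Conjecture 10.8 of \cite{ABR1}}]\label{t.des}
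$V_I\cong E_I$ for every $I\subseteq S$.
\end{thm}

\begin{proof}
We combine a deformation, as in \cite[\S3]{ABR2}, with Solomon's inclusion--exclusion~\cite{So}. For $J\subseteq S$ let $M_J=\HH/\sum_{s\in J}(1-T_s)\HH$. It has a filtration with quotients $E_I$, $I\cap J=\emptyset$.

The union $K$ of these $K_I$ is a chamber of $W_J$. Take $d_s=q$ for $s\in J$, and let the other $d_s$ be new indeterminates. Theorem~\ref{t.hecke} gives a module on $K$. It is generated by $C_{id}$, which is fixed by $T_s$ for $s\in J$, and its dimension is $[W:W_J]$. So it is $M_J$ with extended scalars.

Its matrices~\eqref{e.act} are regular at the point where all $d_s=q$, so the specialized module also has the character of $M_J$. There $1-a(\al_s)=0$ for all $s$, so the action never enlarges a left descent set. The matrices are thus block triangular, with diagonal blocks $V_I$, $I\cap J=\emptyset$. Hence $\bigoplus_{I\cap J=\emptyset}V_I$ and $\bigoplus_{I\cap J=\emptyset}E_I$ have the same character for every $J$. M\"obius inversion and the semisimplicity of $\HH$ finish the proof.
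\end{proof}

\subsection{Vanishing Coefficients}

From now on $q=1$. In $D_4$ choose mutually orthogonal roots $\gamma_1,\dots,\gamma_4$. The roots other than $\pm\gamma_i$ are $\frac12\sum\pm\gamma_i$. Let $K$ consist of the twelve chambers on which all $\gamma_i\ge0$. By Proposition~\ref{p.ind}, it carries the representations induced from the characters of $A_1^4$. It carries no linear AY function. Indeed, if $f(\gamma_i)=\pm1$ for all $i$, then $f$ vanishes on three pairs of opposite roots $\frac12\sum\pm\gamma_i$, and all but at most one of these pairs are interior.

In $F_4$, let $f$ be general among the functionals vanishing on the two short simple roots, and let $g$ be general. The resulting split function, with $\Phi_1$ long, is a primitive AY function on $K=W$. It vanishes on nine of the twelve short walls.

\subsection{The Remaining Finite Groups}

Here $F=\mathbb C$, and linear functionals are $\mathbb R$-linear maps from the root space to $\mathbb C$. Recall that split functions are limits of linear ones.

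\begin{pro}\label{p.sharp}
Each of the groups $I_2(m)$ $(m\ge5)$, $H_3$ and $H_4$ has a primitive AY function that is not a limit of linear functions.
\end{pro}

\begin{proof}
For $I_2(m)$ take $K=W$. By Remark~\ref{r.count}, the AY functions are cut out by $\lfloor(m-1)/2\rfloor$ equations in a Zariski open subset of $\mathbb C^m$. They include $0$, so they form a variety of dimension at least $\lfloor m/2\rfloor+1$. The imprimitive ones lie in finitely many subspaces of dimension at most $m/2$. The closure of the set of linear functions has dimension at most $2$ for odd $m$, and at most $3$ for even $m$. For $m\ge5$ all these dimensions are too small.

For $H_n$, number the generators $t_1,\dots,t_n$ along the diagram, with $m(t_{n-1},t_n)=5$. Apply the Gram--Schmidt process to the unit simple roots, obtaining $u_1,\dots,u_n$. The first root is $u_1$, and the $i$th is $r_iu_i-p_iu_{i-1}$, where $r_1=1$, $p_i^2+r_i^2=1$ and $p_ir_{i-1}=\cos(\pi/m(t_{i-1},t_i))$. Hence the reflection representation is a minimal AY representation on
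\[
K=\{id,\ t_2,\ t_2t_3,\ \dots,\ t_2\cdots t_n\},
\]
with basis $u_1,\dots,u_n$. For $i<n$ we have $r_i^2=(i+1)/(2i)$. So the diagonal coefficients are $\pm1/i$ for $i<n$, together with the irrational numbers $\pm\big(1-\frac{4(n-1)}{n}\cos^2\frac\pi5\big)$. None vanishes, so $a$ is primitive.

If $a$ were a limit of linear functions, $1/a$ would be linear. The last three elements of $K$ lie in a residue with $m=5$, $k=3$ and $a_0+a_3=0$. There $\be_0+\be_3$ is a nonzero multiple of $\be_1+\be_2$, so we would have $a_1+a_2=0$. But $a_1$ is rational and $a_2$ is not.
\end{proof}

\section{Appendix: Type $F_4$}\label{s.F4}

We prove Theorem~\ref{t.weyl}(1) for a primitive AY function $a$ of type $F_4$. The main point is that all mixed residues have the same slope. We freely use the \emph{duality} that exchanges long and short roots. It replaces a slope $\la$ by $1/(2\la)$, and so exchanges $0$ and $\infty$.

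Each piece has four nodes. Define its \emph{graph} by joining two nodes with
\begin{itemize}
\item a \emph{simple} edge if the dihedral angle is $\pi/3$;
\item a \emph{double} edge if it is $\pi/4$;
\item a \emph{dashed} edge if it is $\pi/2$ and the residue is mixed.
\end{itemize}
The simple and double edges form the Coxeter diagram of the finite group $W_D$. Double and dashed edges are called \emph{heavy}. Every mixed residue gives a heavy edge of some piece.

A double edge is mixed unless both its nodes are boundary roots. A dashed edge is thin, of slope $0$ or $\infty$ according as its nodes are long or short. \emph{Both nodes of a dashed edge are interior.} Indeed, their values agree up to sign, so otherwise both would be boundary roots, and the third support wall would not be visible.

\subsection{Three Nodes}

Three facets of a piece meet in a ray, which corresponds to a residue $R$ of rank three. The restriction of $a$ to $R$ is an AY function, and its pieces correspond to the pieces of $|K|$ containing the ray. Let $G$ be the group generated by the reflections in its support.

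If $G$ is reducible, then $G=A_1\times G'$, and the root of $A_1$ is an isolated node of every piece at $R$. The other two nodes are joined by no edge, a simple edge or a heavy edge, according as $G'$ is $A_1\times A_1$, $A_2$ or $B_2$.

If $G$ is irreducible, then up to duality it is $A_3$ with long roots or $B_3$. Section~\ref{s.weyl} gives the following possibilities, where $\bullet$ is a long node and $\circ$ a short one.
\[
\begin{array}{l|l|l}
&\text{graphs of the pieces at }R&\text{slopes in }R\\\hline
A_3&\bullet-\bullet-\bullet&\text{none}\\
B_3,\text{ linear}&\bullet-\bullet=\circ&\text{one value }\la\in F^\times\\
B_3,\text{ (I)}&\bullet-\bullet=\circ\quad\text{or}\quad\bullet-\bullet-\bullet\ \text{ (ends possibly dashed)}&0\\
B_3,\text{ (II)}&\bullet-\bullet=\circ\quad\text{or}\quad\bullet=\circ\cdots\circ&\infty
\end{array}
\]
For in form (I) a piece is a chamber of $D_3$ or half of one. In form (II) it is a chamber of $S_3$ cut by the coordinate planes; a piece such as $v_1\le0\le v_2\le v_3$ occurs only in the translation invariant case, and gives the last graph. We record three consequences.
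\begin{itemize}
\item[(V1)] All mixed residues inside $R$ have the same slope.
\item[(V2)] An isolated node at $R$ is orthogonal to all other support walls' roots in $R$.
\item[(V3)] If three nodes have a dashed edge $12$ and a simple edge $23$, then $13$ is a simple edge.
\end{itemize}

\subsection{Constancy of the Slope}

\begin{lem}\label{l.conn}
The graph of each piece is connected. If it has more than one heavy edge, then all its heavy edges are mixed, with the same slope.
\end{lem}

\begin{proof}
Suppose that the nodes of $D$ fall into nonempty sets $I,J$ with no edge between them. Cross a node $\eta\in I$ to reach $D'$. Each $\be\in J$ is unchanged. Each $\al\in I\setminus\{\eta\}$ is replaced by a node $\al'$ in the span of $I$, and (V2) for $\{\eta,\al,\be\}$ shows that $\al'$ is not joined to $\be$. So $D'$ decomposes along the same two orthogonal subspaces, and hence so do all pieces. This contradicts primitivity.

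Two heavy edges with a common node are not both double, since $W_D$ is finite. So the common node is interior, both edges are mixed, and their slopes agree by (V1).

Now let $12$ and $34$ be disjoint heavy edges. Some edge joins them, say $23$, and it suffices to show that it is heavy. Suppose it is simple. Then $12$ and $34$ are not both double; say $12$ is dashed. By (V3), $13$ is simple. If $34$ is double, the Coxeter diagram has a branch node on a double edge. If $34$ is dashed, then $14$ and $24$ are simple by (V3), and the diagram has a cycle. Neither is possible for a finite group.
\end{proof}

Call a piece a \emph{corner} if it has a double edge with two boundary nodes. This is then its only heavy edge, and $W_D$ has type $F_4$, $B_4$ or $C_4$. Every other piece is given a \emph{slope}. If it has heavy edges, this is their common slope. If not, it has type $D_4$, and its slope is $0$ if its nodes are long and $\infty$ if they are short.

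\begin{lem}\label{l.slope}
All pieces other than corners have the same slope.
\end{lem}

\begin{proof}
First let $D,D'$ be adjacent non-corners, and suppose that their slopes differ. If neither has a heavy edge, they are mirror images and the slopes agree. So let $D$ have one. Choose three nodes of $D$ that include this edge and the common facet, with residue $R$. By (V1), $D'$ has no heavy edge at $R$. So $R$ has form (I) or its dual, and by duality we may assume form (I). Then $D$ has slope $0$ and at least two long nodes, while $D'$ has at least three long nodes. As the slope of $D'$ is not $0$, it has a heavy edge. The same argument with $D$ and $D'$ exchanged must now give the dual of form (I), so $D$ has three short nodes. This makes five nodes, a contradiction.

It remains to consider a sequence $D_0,\dots,D_r$ of adjacent pieces, $r\ge2$, in which all but $D_0$ and $D_r$ are corners. A corner can be left only through one of the two nodes off its double edge, and by Lemma~\ref{l.pieces}(b) the next piece is its mirror image. So all $D_i$ are chambers of one group, and lie around the face where these two facets meet.

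Suppose that the group is $F_4$, with generators $t_1,\dots,t_4$ and $m(t_2,t_3)=4$. Then the $D_i$ lie in one coset of $\langle t_1,t_4\rangle$. Unless $D_0$ and $D_r$ are equal or adjacent, they are $w$ and $wt_1t_4$. By convexity and Lemma~\ref{l.pieces}(b), both $wt_1$ and $wt_4$ are pieces. One of the roots $w\al_{t_2}=wt_4\al_{t_2}$ and $w\al_{t_3}=wt_1\al_{t_3}$ is interior. So one of these two pieces is a non-corner adjacent to both $D_0$ and $D_r$, and we are done.

Otherwise, by duality, the group is $B_4$. In its coordinates each $D_i$ has the form $0\le v_1\le v_j\le v_{j'}\le v_{j''}$, where $jj'j''$ is an ordering of $2,3,4$ and $e_1$ is a boundary root. The six orderings form a hexagon. In it there is a geodesic from $D_0$ to $D_r$ along which the first letter $j$ is always that of $D_0$ or that of $D_r$. For these letters $e_j-e_1$ is interior. The walls crossed by the geodesic separate $D_0$ from $D_r$, so they are interior too.

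We may assume that the slope of $D_0$ is not $0$. A piece of type $B_4$ with nonzero slope has no dashed edge, because it has only one short node. So the next piece along the geodesic is its mirror image. That piece is not a corner, and so has the same slope by the first paragraph. By induction, $D_r$ has the slope of $D_0$.
\end{proof}

\subsection{End of the Proof}

By Lemma~\ref{l.slope}, all mixed residues have the same slope $\la$. If there are none, put $\la=1$.

If $\la\in F^\times$, no residue is thin, so $a$ vanishes nowhere by Lemma~\ref{l.pieces}(d). Lemma~\ref{l.pieces}(c), applied to $1/a$ on long roots and $\la/a$ on short roots, shows that $a$ is linear.

By duality it remains to treat $\la=0$. By Lemmas~\ref{l.rank2} and~\ref{l.pieces}(c), there is a linear functional $f$ equal to $1/a$ on the long support and to $0$ on the short support.

\smallskip\noindent
\emph{Long roots.} We show that every visible long root is in the support. If a piece has a simple edge between long nodes, then so does each adjacent piece. To see this, consider three nodes that include the edge and the common facet, and use the description above; the graph $\bullet=\circ\cdots\circ$ is excluded by its slope. So either all pieces have such an edge, or none has.

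Suppose that none has. The twelve long walls form three frames of four mutually orthogonal walls, and orthogonal long roots belong to the same frame. So the long nodes of each piece lie in one frame. This frame does not change on crossing a long node. Nor does it change on crossing a short node $\eta$: a long node $\be$ is then replaced by itself or by a long root orthogonal to it, because $\eta$ gives the only short support wall of any mixed residue containing it. So the support lies in the subsystem $C_4$ formed by one frame and the short roots, contrary to primitivity.

Thus every piece $D$ has a simple edge between long nodes. Consider the component of its Coxeter diagram that contains this edge. Every long node of the component lies on a simple edge, and dashed edges join long nodes. By (V3), no dashed edge leaves the component. So the Coxeter diagram is connected, by Lemma~\ref{l.conn}. It has type $F_4$, $B_4$ or $D_4$, and $W_D$ contains all long reflections. Hence no long wall cuts a piece, and $a=1/f$ on all visible long roots.

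\smallskip\noindent
\emph{Short roots.} Let $\Theta$ be the set of visible short roots on which $f$ vanishes. It contains the short support, and its reflections generate a group $G$ that fixes $f$. No long root with $f\in\{0,\pm1\}$ is interior. Let $\Omega$ be the open region, in the arrangement of these long walls, that contains the interior of $|K|$.

The group $G$ preserves this arrangement, and every wall of $\Theta$ meets $\Omega$. So $G$ preserves $\Omega$, and by averaging it fixes a point of $\Omega$. The roots of $G$ are short, and no two are orthogonal: their sum would be a long root with $f=0$ whose wall meets $\Omega$. So $G$ is trivial or of type $A_1$ or $A_2$. The long reflections and a single short one generate only $B_4$. By primitivity, therefore, $G$ has type $A_2$ and at least two support walls.

The cone $|K|$ is the intersection of $\overline\Omega$ with half-spaces bounded by walls of $\Theta$. So a general point of $\Omega$ fixed by $G$ lies in $|K|$, and gives a rank two residue whose roots are those of $G$. If $k=1$, it has just two visible walls, both in the support. If $k\ge2$, Lemma~\ref{l.rank2}(a) applies. In both cases $a=1/g$ on $\Theta$ for a linear functional $g$. Hence $a$ is split. \qed

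\end{document}
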